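\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notat}[thm]{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AS}{\operatorname{AS}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\id}{\operatorname{id}}

\title{Sensitivity and anti-concentration for o-minimal sets}
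\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $S$ is definable in an o-minimal expansion of the real field and $p$ is any polynomial map of degree $d$ on $\{-1,1\}^n$, then the event $p(x)\in S$ has average sensitivity $O_{S,d}(\sqrt n(\log n)^{d-1})$. The exponent $1/2$ is optimal for every $d$, and the whole bound is optimal for $d=1$. We also show that in a torsion-free definable group, an $n$-step random walk lies in a definable set without long arithmetic progressions with probability $O(n^{-1/2})$. For these groups this proves the strongest form of a conjecture of Spink, which fails on the cylinder.
\end{abstract}

\section{Introduction}\label{sec:intro}
A random signed sum $X=x_1v_1+\cdots+x_nv_n$ of non-zero real numbers obeys two laws whose constants do not depend on the $v_i$. It takes any given value with probability $O(n^{-1/2})$, by a theorem of Erd\H{o}s \cite{Erd}, and changing one random sign moves it across a given threshold with probability $O(n^{-1/2})$. We study what happens to these laws when the point and the threshold are replaced by a set $S$, and the sum is replaced by a polynomial map or by a product in a non-abelian group.

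Some tameness of $S$ is needed, as otherwise $S$ could pick out any subset of the values of $X$. Fox, Kwan and Spink \cite{FKS} and Spink \cite{Spink} proposed definability in an o-minimal structure as the right hypothesis for the first law. This allows, for instance, every set described by finitely many equations and inequalities in polynomials, $\exp$, $\log$ and restricted analytic functions. Unless we say otherwise, ``definable'' refers to an arbitrary fixed o-minimal expansion of the real field. The facts we need are collected in Section~\ref{sec:facts}.

Informally, our results say that definable sets behave like points and half-lines in both respects. The exceptions we find come from torsion in the ambient group. We begin with the second law.

\begin{defn}
Let $f$ be a two-valued function on $\{-1,1\}^n$, let $x$ be uniformly random, and let $x^j$ be $x$ with its $j$th sign changed. The \emph{average sensitivity} and the \emph{noise sensitivity} of $f$ are
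$$\AS(f):=\sum_{j=1}^n\PP(f(x)\ne f(x^j)),\qquad \NS_t(f):=\PP(f(x)\ne f(y)),$$
where $y$ is obtained from $x$ by resampling each coordinate independently with probability $t$.
\end{defn}

Peres \cite{Peres} proved that $\NS_t(f)=O(\sqrt t)$ when $f$ is the sign of a linear function. Gotsman and Linial \cite{GL} conjectured that $\AS(f)=O(d\sqrt n)$ when $f$ is the sign of a polynomial of degree $d$. After the first non-trivial bounds \cite{DRST,HKM}, Kane \cite{Kane} found the correct exponent by proving $\AS(f)=O_d(\sqrt n(\log n)^{O(d\log d)})$, and the conjecture was recently proved by OpenAI \cite{OAI}. Such estimates underlie the polynomial Littlewood--Offord theorems of Meka, Nguyen and Vu \cite{MNV} and of Grebennikov \cite{Gre}, as well as the main theorem of \cite{FKS}.

All of these sensitivity bounds concern semi-algebraic conditions. They do not pass to transcendental conditions by approximation, because the coefficients are unrestricted and so the values of a polynomial can lie arbitrarily close to the boundary of $S$. Our first theorem shows that o-minimality alone gives the correct exponent.

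\begin{thmx}\label{thm:A}
Let $S\subset\RR^k$ be definable and let $d\ge1$. For every $n$ and every polynomial map $p:\{-1,1\}^n\to\RR^k$ of degree at most $d$, the function $f(x)=\one_S(p(x))$ satisfies
$$\AS(f)=O_{S,d}\big(\sqrt n\,(\log 2n)^{d-1}\big),\qquad \NS_t(f)=O_{S,d}\big(\sqrt t\,(\log (2/t))^{d-1}\big)\quad(0<t\le1).$$
The constants are uniform when $S$ ranges over a definable family.
\end{thmx}

Logarithms are to base $2$. The majority function shows that the exponent $1/2$ is best possible, and that for $d=1$ both bounds are sharp. Thus Peres's theorem holds for every definable function of boundedly many linear forms. We are not aware of an earlier bound $\AS(f)=o(n)$ for general definable $S$, even when $d=1$. The proof uses neither \cite{Kane} nor \cite{OAI}, so it also gives an elementary proof of Kane's theorem. For semi-algebraic $S$ the logarithms can be removed by \cite{OAI}. We have not been able to remove them in general.

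\begin{qu}
In Theorem~\ref{thm:A}, is $\AS(f)=O_{S,d}(\sqrt n)$ also when $d\ge2$?
\end{qu}

We turn to the first law. An \emph{arithmetic progression} of length $m$ in a group $G$ is an $m$-element set $\{h,gh,\ldots,g^{m-1}h\}$. We say that $S\subset G$ \emph{has no long progressions} if the progressions it contains have bounded length. Consider the walk $X=g_1^{\pm1}\cdots g_n^{\pm1}$, where the signs are independent and uniform and each $g_i$ has order at least $s$. Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite{JS}, following Tiep and Vu \cite{TV}, showed that $X$ takes any given value with probability $O(\max(s^{-1},n^{-1/2}))$. For a definable set $S$ with no long progressions, Spink \cite{Spink} proved that
$$\PP(X\in S)=O_S\big(\max(s^{-1},n^{-1/2})^{1/2^{\dim S}}\big).$$
He made four conjectures about improving the exponent, of which the two strongest are as follows.

\begin{conjecture}[Spink {\cite[Conjecture 2.5]{Spink}}]\label{conj}
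For $X$ and $S$ as above,
\begin{itemize}
\item[c)] $\PP(X\in S)\le\max(s^{-1},n^{-1/2})^{1-o_S(1)}$;
\item[d)] $\PP(X\in S)=O_S(\max(s^{-1},n^{-1/2}))$.
\end{itemize}
\end{conjecture}

For $G=(\RR^m,+)$, part c) is the main theorem of \cite{FKS} and part d) is \cite[Conjecture 1.2]{FKS}. Grebennikov and Kwan \cite{GK} proved d) for semi-algebraic subsets of $\RR^m$, and remarked that their method seems adaptable to definable subsets of $\RR^m$. These arguments rely on the inverse Littlewood--Offord theory of abelian groups. Becker and Breuillard \cite{BB} obtain exponentially small bounds for subvarieties of semisimple groups, but such bounds require non-degeneracy assumptions on the steps which are absent here.

Our second theorem proves d) for all torsion-free groups definable over the reals, and allows arbitrary step distributions. These groups include all simply connected nilpotent Lie groups and the group of upper triangular matrices with positive diagonal.

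\begin{thmx}\label{thm:B}
Let $G$ be a torsion-free definable group, and let $S\subset G$ be a definable set with no long progressions. If $g_1,\ldots,g_n$ are independent random elements of $G$, not all deterministic, then
$$\PP(g_1\cdots g_n\in S)=O_S\bigg(\Big(\sum_{i=1}^n\big(1-\sup_g\PP(g_i=g)\big)\Big)^{-1/2}\bigg).$$
In particular $\PP(g_1^{\pm1}\cdots g_n^{\pm1}\in S)=O_S(n^{-1/2})$ for any fixed $g_1,\ldots,g_n\ne\id_G$. The constants are uniform in definable families.
\end{thmx}

The assumption on $G$ cannot be dropped. Example~\ref{ex:cylinder} shows that both parts of Conjecture~\ref{conj} fail on the cylinder $(\RR/\ZZ)\times\RR$, even for steps of infinite order. In that example a coset of a cyclic subgroup winds around the cylinder and returns to $S$ many times. Our last theorem shows that c) holds in any definable group once such returns are excluded.

\begin{thmx}\label{thm:C}
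Let $S\subset G$ be a definable subset of a definable group in an arbitrary o-minimal structure. Suppose that $S$ meets each coset of each cyclic subgroup in a bounded number of points. If $g_1,\ldots,g_n$ have order at least $s$, then
$$\PP(g_1^{\pm1}\cdots g_n^{\pm1}\in S)=O_S\big(s^{-1}+\sqrt{(\log 2n)/n}\big).$$
\end{thmx}

This applies to every algebraic subset of $GL_m(\CC)$ with no long progressions (Corollary~\ref{cor:variety}).

To prove Theorem~\ref{thm:A} we reduce to the case where $f$ records the sign of $g=p_1-\phi(p_2,\ldots,p_k)$, and we orient each edge of the cube in the direction in which $g$ increases. Then $\AS(f)$ is the flux of this orientation into $\{f=1\}$, and the orientation is defined using one fewer polynomial of top degree. Induction through the signs of discrete derivatives goes back to \cite{DRST,HKM}, where each step halves the saving in the exponent. We avoid this loss by smoothing the orientation at a scale that depends on the point. The edges where the smoothing is inaccurate form a sparse graph, and their contribution can be absorbed into the quantity being estimated. A prediction rule of Haussler, Littlestone and Warmuth \cite{HLW} ensures that a logarithm is lost only when the degree drops.

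For Theorems~\ref{thm:B} and~\ref{thm:C}, Spink's results handle walks that are very spread out. For the other walks, an entropy argument lets us insert large powers of a few steps without changing the law of $X$ by much. This leads to a lattice point problem, as in \cite{FKS,GK}, but needs no inverse theorem.

Section~\ref{sec:applications} contains applications and examples. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:flux} and~\ref{sec:proofA}, and the other two theorems in Sections~\ref{sec:insert}--\ref{sec:proofBC}.

\section{Applications and examples}\label{sec:applications}

\subsection{Noise stability in product spaces}
The noise sensitivity bound holds for arbitrary independent inputs.

\begin{cor}\label{cor:product}
Let $Y=(Y_1,\ldots,Y_n)$ have independent coordinates, and let $Y'$ be obtained by resampling each coordinate independently with probability $t$. Let $p$ be a sum of measurable $\RR^k$-valued functions, each depending on at most $d$ coordinates. For definable $S\subset\RR^k$ we have
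$$\PP\big(\one_S(p(Y))\ne\one_S(p(Y'))\big)=O_{S,d}\big(\sqrt t\,(\log(2/t))^{d-1}\big),$$
uniformly in definable families.
\end{cor}
\begin{proof}
We may assume $t\le1/2$. Draw two independent samples of each $Y_i$, and let a sign $x_i$ select one of them. Given the samples, $p$ is a polynomial of degree at most $d$ in $x$. Resampling $x$ at rate $2t$ changes each selection with probability $t$, and so produces a pair distributed as $(Y,Y')$. Now apply Theorem~\ref{thm:A}.
\end{proof}

Fix a finite list of definable activation functions, such as the logistic function, $\tanh$ and $\max(0,\cdot)$. In a \emph{network of size $k$} on $\RR^n$, each of $k$ units applies one of these functions to an affine combination of the inputs and the outputs of the earlier units. The network returns the sign of its last unit.

\begin{cor}\label{cor:networks}
A network of size $k$ with arbitrary real weights has noise sensitivity $O_k(\sqrt t)$ under every product distribution on $\RR^n$, and average sensitivity $O_k(\sqrt n)$ on $\{-1,1\}^n$.
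\end{cor}
\begin{proof}
The input enters through $k$ linear forms. The set of values of these forms which the network accepts belongs to a definable family indexed by the $O(k^2)$ remaining weights. Apply Theorem~\ref{thm:A} and Corollary~\ref{cor:product} with $d=1$.
\end{proof}

By the results of Kalai, Klivans, Mansour and Servedio \cite{KKMS}, these networks are therefore agnostically learnable on the uniform cube, to excess error $\epsilon$, in time $n^{O_k(\epsilon^{-4})}$. Li, Reichman, Williams and Wu \cite{LRWW} study a version of sensitivity for sigmoid networks in which the output has to cross a gap. Corollary~\ref{cor:networks} needs no gap, but gives no explicit dependence on $k$.

\subsection{Random walks in matrix groups}
In unipotent groups, Theorem~\ref{thm:A} gives information about every definable set, including those with long progressions.

\begin{cor}\label{cor:unipotent}
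Let $S$ be a definable set of upper unitriangular $(d+1)\times(d+1)$ real matrices, and let $X$ be a product of independent random matrices of this form. If $X'$ is obtained by resampling each factor independently with probability $t$, then
$$\PP(\one_S(X)\ne\one_S(X'))=O_S\big(\sqrt t\,(\log(2/t))^{d-1}\big).$$
\end{cor}
\begin{proof}
Write each factor as the identity plus a strictly upper triangular matrix, and expand. Terms involving more than $d$ of the latter vanish, so Corollary~\ref{cor:product} applies.
\end{proof}

No such bound holds in $\RR/\ZZ$, where for steps $\pm1/4$ the event $X\in[0,1/2)$ is a parity function.

\begin{cor}\label{cor:variety}
The bound of Theorem~\ref{thm:C} holds for every real or complex algebraic subset $S\subset GL_m(\CC)$ with no long progressions.
\end{cor}
\begin{proof}
Taking a sum of squares, we can write $S=\{F=0\}$ with $F$ a polynomial in the real and imaginary parts of the entries. For $g,h\in GL_m(\CC)$, the sequence $(F(g^th))_{t\in\ZZ}$ satisfies a linear recurrence of order $O_S(1)$. By a theorem of Schmidt \cite{Schmidt}, the zero set of a complex linear recurrence is a union of single integers and residue classes, whose number is bounded in terms of the order. A residue class $a+q\ZZ$ of zeros gives $\langle g^q\rangle g^ah\subset S$. This coset has bounded size because $S$ has no long progressions. Hence $|S\cap\langle g\rangle h|=O_S(1)$.
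\end{proof}

\begin{exmp}\label{ex:cylinder}
Let $G=(\RR/\ZZ)\times\RR$, regarded as a semi-algebraic group on $[0,1)\times\RR$, and let $S=\{(y,y^2):0\le y\le1/4\}$. A three-term progression in $S$ would lift to one on a parabola in $\RR^2$, so there are none. Take a large even $m$, put $q=m^2$ and $n=q^4+1$, and use the steps
$$g_1=\Big(\frac1{2q},\frac1{4q^2}\Big),\qquad g_2=\cdots=g_n=g:=\Big(\frac1q,\frac1{q^2}\Big),$$
all of infinite order. Then $X=\pm g_1+Zg$, where $Z$ takes each even value in $[0,q^2]$ with probability $\Omega(q^{-2})$. If $j$ is a multiple of $m$ with $0\le j\le q/5$, then $q$ divides $j^2$, and so $g_1+(j^2+j)g=(y,y^2)\in S$ for $y=(j+\frac12)/q$. There are at least $m/5$ such $j$. Therefore
$$\PP(X\in S)=\Omega(m/q^2)=\Omega(n^{-3/8}),$$
which contradicts both parts of Conjecture~\ref{conj}.
\end{exmp}

\section{Facts about o-minimality}\label{sec:facts}
An expansion of the real field is \emph{o-minimal} if each subset of $\RR$ defined by a first-order formula with parameters is a finite union of points and intervals. A \emph{definable family} is the collection of sets or functions obtained from one formula by varying its parameters. Our reference is van den Dries \cite{vdD}.

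\subsection{Definable families}
\begin{fact}[Cell decomposition {\cite[Chapters 3 and 7]{vdD}}]\label{fact:cells}
Each member of a definable family of subsets of $\RR^m$ is a union of boundedly many $C^2$ cells, which again range over a definable family. A cell of dimension $e$ is, after permuting coordinates, the graph of a $C^2$ map from an open subset of $\RR^e$ to $\RR^{m-e}$. Moreover:
\begin{itemize}
\item[a)] if $m=1$, each member is a union of boundedly many points and intervals;
\item[b)] each member is a Boolean combination of boundedly many sets of the forms $\RR\times B$, $\{(a,z):a>\phi(z)\}$ and $\{(a,z):-a>\phi(z)\}$, where $B\subset\RR^{m-1}$ and $\phi:\RR^{m-1}\to\RR$ range over definable families.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[Chapter 5]{vdD}}]\label{fact:VC}
Every definable family of sets has finite VC dimension.
\end{fact}

\subsection{Definable groups}
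\begin{fact}\label{fact:exp}
Let $G$ be a torsion-free definable group. Then $G$ is a Lie group whose exponential map is a bijection, and this map is definable in a larger o-minimal structure.
\end{fact}

This combines three results. By Conversano, Onshuus and Starchenko \cite{COS}, $G$ is Lie isomorphic to a connected group of upper triangular matrices with positive diagonal, whose exponential map is a bijection definable in $\RR_{\exp}$. By Onshuus \cite{Ons}, a Lie isomorphism between torsion-free definable groups is definable in the Pfaffian closure. By Speissegger \cite{Spe}, the Pfaffian closure of an o-minimal structure is o-minimal and defines $\exp$.

In such a group we write $a^t=\exp_G(t\exp_G^{-1}(a))$ for $t\in\RR$. Each $a\ne\id_G$ lies in exactly one one-parameter subgroup, namely $\{a^t:t\in\RR\}$, and $t\mapsto a^t$ is injective.

The next fact is all that we use from \cite{Spink}. It holds in every o-minimal structure.

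\begin{fact}[Spink {\cite[Theorems D and E]{Spink}}]\label{fact:spink}
Let $G$ be a definable group of dimension $k$, and let $S$ be a member of a definable family of subsets of $G$. Suppose that $S$ has no long progressions. If $Y_0,\ldots,Y_k$ are independent finitely supported random elements of $G$, each taking any given value with probability at most $\alpha\le1$, then
$$\PP(Y_0\cdots Y_k\in S)=O(\alpha^{1/2^k}),$$
with a constant depending only on $G$ and the family. In particular $S$ contains no product of $k+1$ infinite sets.
\end{fact}

\section{Bounding the flux of an orientation}\label{sec:flux}
This section concerns only the cube $Q=\{-1,1\}^n$ with its uniform measure.

\begin{notat}
For a function $h$ on $Q$, let $\partial_jh(x)$ be its value with $x_j$ set to $1$ minus its value with $x_j$ set to $-1$. For real-valued $h$ put
$$\|\nabla h\|:=\sum_j\E|\partial_jh|.$$
Thus $\|\nabla f\|=\AS(f)$ when $f$ is $\{0,1\}$-valued. Let $N_th(x)=\E[h(y)\mid x]$, where $y$ is $x$ resampled at rate $t$. A \emph{function on edges} is a tuple $(w_1,\ldots,w_n)$ of functions on $Q$ such that $w_j$ does not depend on $x_j$. An \emph{orientation} is a function on edges with values in $\{-1,1\}$.
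\end{notat}

If $w_j$ does not depend on $x_j$, then neither does $N_tw_j$, and
\begin{equation}\label{eq:parts}
\E[w_j\,\partial_jh]=2\E[w_jx_jh].
\end{equation}
As $N_t$ is an average of translations of $Q$, we have $\|\nabla N_th\|\le\|\nabla h\|$. For $\{0,1\}$-valued $f$, the Fourier expansion gives
\begin{equation}\label{eq:fourier}
\NS_t(f)=2\sum_{U\subset[n]}\big(1-(1-t)^{|U|}\big)\hat f(U)^2,
\end{equation}
so $\NS_t(f)$ is non-decreasing in $t$.

The first lemma is the argument of Peres \cite{Peres}, in the general form used in \cite{DRST}.

\begin{lem}\label{lem:peres}
Let $\mathcal C$ be a class of two-valued functions on cubes, closed under substituting constants, variables and negated variables for the variables. Let $A(m)$ be the largest average sensitivity of a member with $m$ variables. Then $\NS_{1/m}(f)\le A(m)/m$ for all $f\in\mathcal C$ and all integers $m\ge1$.
\end{lem}
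\begin{proof}
Choose $z,z'\in Q$ and a map $b:[n]\to[m]$ uniformly and independently. For $\xi\in\{-1,1\}^m$ let $F(\xi)=f(x)$, where $x_i=z_i$ if $\xi_{b(i)}=1$ and $x_i=z_i'$ otherwise. Then $F\in\mathcal C$. Changing a random coordinate of a random $\xi$ resamples $x$ at rate $1/m$, so $\NS_{1/m}(f)=\E\AS(F)/m$.
\end{proof}

The second lemma says that a subgraph of maximum degree $b$ carries no more sensitivity, up to a constant, than a cube of dimension $b$.

\begin{lem}\label{lem:sparse}
Let $w$ be a $[0,1]$-valued function on edges with $\sum_jw_j(x)\le b$ for all $x$, where $b\ge1$. Then every $f:Q\to\{0,1\}$ satisfies
$$\sum_j\E[w_j|\partial_jf|]\le9b\NS_{1/b}(f).$$
\end{lem}
\begin{proof}
Put $t=1/b$ and $h=N_tf$. By \eqref{eq:fourier} and the inequality $a(1-t)^{2a}\le(1-(1-t)^a)/t$ for integers $a\ge0$,
$$\E(f-h)^2\le\tfrac12\NS_t(f),\qquad\sum_j\E(\partial_jh)^2=4\sum_U|U|(1-t)^{2|U|}\hat f(U)^2\le2b\NS_t(f).$$
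Also
$$|\partial_jf(x)|=(\partial_jf(x))^2\le3\big((f-h)^2(x)+(f-h)^2(x^j)+(\partial_jh)^2(x)\big).$$
Multiply by $w_j(x)=w_j(x^j)$, take expectations and sum over $j$. The three terms in the bracket contribute at most $b/2$, $b/2$ and $2b$ times $\NS_t(f)$.
\end{proof}

We call $\sum_j\E[u_j\partial_jF]$ the \emph{flux} of $u$ against $F$. It is easy to bound after smoothing $u$.

\begin{lem}\label{lem:onescale}
Let $u$ be an orientation, let $0<t\le1$, and let $H,\psi:Q\to\RR$ satisfy $|H|\le\psi$. Then
$$\sum_j\E[(N_tu_j)\,\partial_jH]\le4\sqrt{n/t}\;\E\psi+\|\nabla\psi\|.$$
\end{lem}
\begin{proof}
First consider a cube of dimension $m\ge1$, a function $\psi\ge0$ on it, and $\Lambda=\sum_js_jx_j$ with fixed signs $s_j$. Let $\theta$ be $\Lambda/\sqrt m$ truncated to $[-1,1]$. Then $|\Lambda|\le\sqrt m+\theta\Lambda$ and $|\partial_j(\psi\theta)|\le|\partial_j\psi|+2\psi/\sqrt m$. By \eqref{eq:parts},
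\begin{equation}\label{eq:linear}
\E[\psi|\Lambda|]\le\sqrt m\,\E\psi+\tfrac12\sum_j\E|\partial_j(\psi\theta)|\le2\sqrt m\,\E\psi+\tfrac12\sum_j\E|\partial_j\psi|.
\end{equation}

Now let $J\subset[n]$ contain each index independently with probability $t$, and let $y$ be $x$ with the coordinates in $J$ resampled. Since $u_j(y)$ does not depend on $y_j$, we have $N_tu_j(x)=t^{-1}\E[\one_{j\in J}u_j(y)\mid x]$. By \eqref{eq:parts}, the sum in the lemma equals
$$\frac2t\,\E\Big[H(x)\sum_{j\in J}u_j(y)x_j\Big].$$
Given $J$ and $y$, the point $x$ is uniform on a subcube with free coordinates $J$, and the signs $u_j(y)$ are fixed. By \eqref{eq:linear} the last display is at most
$$\frac2t\,\E\Big[2\sqrt{|J|}\,\psi(x)+\tfrac12\sum_{j\in J}|\partial_j\psi(x)|\Big].$$
The lemma follows because $J$ is independent of $x$ and $\E\sqrt{|J|}\le\sqrt{tn}$.
\end{proof}

We now smooth $u$ at each point by as much as its stability at that point allows.

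\begin{prop}\label{prop:flux}
Let $K\ge0$, and let $u$ be an orientation such that, for every $j$,
$$\|\nabla u_j\|\le K\sqrt n\qquad\text{and}\qquad\E|u_j-N_tu_j|\le K\sqrt t\quad\text{for all }t=2^{-i}\in[1/n,1].$$
For every $\eta>0$ there is a $[0,2]$-valued function on edges $w$, with $\sum_jw_j(x)\le\eta n$ for all $x$, such that every $F:Q\to[0,1]$ satisfies
$$\sum_j\E[u_j\partial_jF]\le O\big((1+\eta^{-1}K\log2n)\sqrt n\big)+\sum_j\E[w_j|\partial_jF|].$$
\end{prop}
\begin{proof}
Let $L=\lfloor\log n\rfloor$ and $t_i=2^{-i}$. For $0\le i\le L$ put
$$e_i=\frac1n\sum_j|u_j-N_{t_i}u_j|,\qquad\chi_i=\max(0,1-e_i/\eta),\qquad\psi_i=\chi_i\prod_{i'<i}(1-\chi_{i'}),$$
and put $\psi_{L+1}=\prod_{i\le L}(1-\chi_i)$. The functions $\psi_0,\ldots,\psi_{L+1}$ are non-negative and sum to $1$. Since $\psi_i\le1-\chi_{i-1}\le e_{i-1}/\eta$, we have
\begin{equation}\label{eq:mass}
\E\psi_i\le\eta^{-1}K\sqrt{2t_i}\qquad(1\le i\le L+1).
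\end{equation}
The vector $(\psi_i(x))_i$ is the law of the first success in independent trials with success probabilities $\chi_i(x)$. Coupling the trials at $x$ and at $x^j$ gives $\sum_i|\partial_j\psi_i|\le2\sum_i|\partial_j\chi_i|$. Also $\|\nabla\chi_i\|\le\eta^{-1}\|\nabla e_i\|\le2\eta^{-1}K\sqrt n$. Hence
\begin{equation}\label{eq:grad}
\sum_i\|\nabla\psi_i\|\le4\eta^{-1}K\sqrt n\log2n.
\end{equation}

From now on, sums over $i$ run from $0$ to $L$. Define
$$\psi_{ij}(x)=\min(\psi_i(x),\psi_i(x^j)),\qquad w_j=\sum_i\psi_{ij}\,|u_j-N_{t_i}u_j|.$$
Then $w$ is a $[0,2]$-valued function on edges. As $\psi_i$ vanishes where $e_i\ge\eta$, we have $\sum_jw_j\le n\sum_i\psi_ie_i\le\eta n$.

The function $\psi_i-\psi_{ij}$ is $0$ at one end of each edge in direction $j$ and $|\partial_j\psi_i|$ at the other. Therefore
$$0\le1-\sum_i\psi_{ij}\le\psi_{L+1}+\sum_i|\partial_j\psi_i|,\qquad|\partial_j(\psi_iF)-\psi_{ij}\partial_jF|\le|\partial_j\psi_i|.$$
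Using these two inequalities and the definition of $w_j$, we obtain the pointwise bound
\begin{align*}
u_j\partial_jF&\le\sum_i\psi_{ij}u_j\partial_jF+\psi_{L+1}+\sum_i|\partial_j\psi_i|\\
&\le\sum_i(N_{t_i}u_j)\,\partial_j(\psi_iF)+w_j|\partial_jF|+\psi_{L+1}+2\sum_i|\partial_j\psi_i|.
\end{align*}
Take expectations, sum over $j$, and apply Lemma~\ref{lem:onescale} with $H=\psi_iF$. This gives
$$\sum_j\E[u_j\partial_jF]\le4\sum_i\sqrt{n/t_i}\;\E\psi_i+n\E\psi_{L+1}+3\sum_i\|\nabla\psi_i\|+\sum_j\E[w_j|\partial_jF|].$$
We conclude by \eqref{eq:mass} and \eqref{eq:grad}, together with $\E\psi_0\le1$ and $t_{L+1}<1/n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
We need the following result from learning theory.

\begin{lem}[Haussler, Littlestone, Warmuth \cite{HLW}]\label{lem:HLW}
Let $T$ be a finite set and let $\mathcal V\subset\{-1,1\}^T$ have VC dimension at most $D$. There are signs $\operatorname{pred}_{\mathcal V}(j,\beta)$, for $j\in T$ and $\beta\in\{-1,1\}^{T\setminus\{j\}}$, such that every $v\in\mathcal V$ has at most $D$ indices $j$ with $\operatorname{pred}_{\mathcal V}(j,v|_{T\setminus\{j\}})\ne v_j$.
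\end{lem}

This is their one-inclusion rule. The subgraph of the cube induced on $\mathcal V$ can be oriented with all out-degrees at most $D$, and when both extensions of $\beta$ lie in $\mathcal V$ one predicts the head of the edge between them. We fix such a rule for each $T$ and $\mathcal V$.

Given a definable family $\mathcal S$ of subsets of $\RR^{k+l}$, consider all functions $\one_S(p_1,\ldots,p_{k+l})$, on cubes of all dimensions, where $S\in\mathcal S$, the polynomials $p_1,\ldots,p_k$ have degree at most $d$, and the others have degree at most $d-1$. We call this a \emph{class of type $(d,k)$}. The number $l$ is not part of the type, and it will grow during the induction. Lemma~\ref{lem:peres} applies to every such class.

\begin{prop}\label{prop:type}
Let $d\ge1$ and $k\ge0$. The members with $n$ variables of any class of type $(d,k)$ have average sensitivity $O(\sqrt n(\log2n)^{d-1})$, with a constant depending only on the class.
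\end{prop}

Informally, the proof runs as follows. The sensitivity of $f$ is the flux of an orientation $\sigma$ of type $(d,k-1)$. We cut the cube into boundedly many pieces according to a random sample of the signs $\sigma_i$. On each piece, Lemma~\ref{lem:HLW} recovers most of the other signs from data of degree $d-1$. Proposition~\ref{prop:flux} bounds the flux of the predicted orientation, and Lemma~\ref{lem:sparse} absorbs the errors.

\begin{proof}
We induct on $(d,k)$ in lexicographic order. Write $\Gamma(n)=\sqrt n(\log2n)^{d-1}$. A class of type $(1,0)$ consists of constant functions. A class of type $(d,0)$ with $d\ge2$ is also of type $(d-1,l)$. So assume $k\ge1$.

The average sensitivity of a Boolean combination of functions is at most the sum of their average sensitivities, and the same holds for noise sensitivity. By Fact~\ref{fact:cells}~b) and the case $(d,k-1)$, it is enough to treat the class of functions
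$$f=\one_{g>0},\qquad g=p_1-\phi(P),\qquad P=(p_2,\ldots,p_{k+l}),$$
where $\phi$ ranges over a definable family. Let $A(n)$ be the largest average sensitivity of a member of this class with $n$ variables. We will show that for large $n$,
\begin{equation}\label{eq:recursion}
A(n)\le36A(\lfloor n/10^4\rfloor)+O(\Gamma(n)).
\end{equation}
Since $36\,\Gamma(\lfloor n/10^4\rfloor)\le0.36\,\Gamma(n)$, induction on $n$ then gives $A(n)=O(\Gamma(n))$.

Fix $f$ as above, and write $p=(p_1,P)$. For $T\subset[n]$, let $x[T]$ be $x$ with the coordinates in $T$ set to $1$. Put $R(z;a,v)=1$ if $a-\phi(z)+\phi(z-v)\ge0$, and $R(z;a,v)=-1$ otherwise. Then
$$\sigma_j(x):=R\big(P(x[\{j\}]);\partial_jp(x)\big)$$
is the sign of $\partial_jg(x)$, with $0$ counted as positive. So $\sigma$ is an orientation, and
\begin{equation}\label{eq:monotone}
|\partial_jf|=\sigma_j\partial_jf.
\end{equation}
The map $\partial_jp$ has degree at most $d-1$. Hence the events $\sigma_j=1$ lie in a single class of type $(d,k-1)$, which does not depend on $f$, $n$ or $j$. By induction,
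\begin{equation}\label{eq:sigma}
\AS(\sigma_j)=O(\Gamma(n)).
\end{equation}

By Fact~\ref{fact:VC}, the sets $\{(a,v):R(z;a,v)=1\}$ form a family of some finite VC dimension $D$ as $z$ and $\phi$ vary. Fix an integer $r\ge1$ with $2D/(r+1)\le10^{-4}$, put $\eta=2^{-r}10^{-4}$, and assume $n>\max(r,10^4)$. For $T\subset[n]$ of size $r+1$, define
$$\mathcal V_T(x)=\Big\{\big(R(z;\partial_ip(x[T]))\big)_{i\in T}:z\in\RR^{k+l-1}\Big\}\subset\{-1,1\}^T.$$
This set has VC dimension at most $D$. Taking $z=P(x[T])$ shows that it contains $\sigma_T(x[T])$, where $\sigma_T:=(\sigma_i)_{i\in T}$.

For $I\subset[n]$ of size $r$ and $\beta\in\{-1,1\}^I$, define
$$F^{I,\beta}=f\cdot\one_{\sigma_I=\beta},\qquad u_j^{I,\beta}(x)=\operatorname{pred}_{\mathcal V_{I\cup\{j\}}(x)}(j,\beta)\quad(j\notin I),$$
and put $u_j^{I,\beta}=1$ for $j\in I$. Since $\mathcal V_T(x)$ does not depend on the coordinates in $T$, each $u^{I,\beta}$ is an orientation.

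\begin{clm}\label{clm:flux}
There are $[0,2]$-valued functions on edges $w^{I,\beta}$ with $\sum_jw_j^{I,\beta}\le\eta n$ everywhere and
$$\sum_j\E[u_j^{I,\beta}\partial_jF^{I,\beta}]\le O(\Gamma(n))+\sum_j\E[w_j^{I,\beta}|\partial_jF^{I,\beta}|].$$
\end{clm}
\begin{proof}
For each $v\in\{-1,1\}^T$, the event $v\in\mathcal V_T(x)$ is a first-order condition on the $(r+1)(k+l)$ coordinates of the maps $\partial_ip(x[T])$, $i\in T$. These have degree at most $d-1$. So $u_j^{I,\beta}$ is a Boolean combination of at most $2^{r+1}$ functions from a fixed class of type $(d,0)$. If $d=1$ it is constant, and Proposition~\ref{prop:flux} applies with $K=0$. If $d\ge2$, the inductive hypothesis in degree $d-1$ and Lemma~\ref{lem:peres} show that Proposition~\ref{prop:flux} applies with $K=O((\log2n)^{d-2})$.
\end{proof}

There are two ways in which the prediction can fail. For $j\notin I$ and $T=I\cup\{j\}$, let $M_{I,j}(x)$ be the indicator that
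$$\operatorname{pred}_{\mathcal V_T(x)}\big(j,\sigma_I(x[T])\big)\ne\sigma_j(x[T]).$$
Let $B_{I,j}(x)$ be the indicator that $\sigma_T$ is not constant on the subcube through $x$ with free coordinates $T$. For $j\in I$ put $M_{I,j}=0$ and $B_{I,j}=1$. Write $\E_I$ for the average over all $I$ of size $r$.

\begin{clm}\label{clm:errors}
The function $M_{I,j}$ does not depend on $x_j$, and
$$\E_I\sum_jM_{I,j}(x)\le\frac{Dn}{r+1}\quad\text{for all }x,\qquad\qquad\E_I\sum_j\E B_{I,j}=O(\Gamma(n)).$$
\end{clm}
\begin{proof}
The function $M_{I,j}$ depends only on $x[T]$. By Lemma~\ref{lem:HLW}, $\sum_{j\in T}M_{T\setminus\{j\},j}(x)\le D$ for each $T$. So the first sum is at most $D\binom n{r+1}/\binom nr\le Dn/(r+1)$.

If $j\notin I$ and $B_{I,j}(x)=1$, then for some distinct $i,i'\in T$ the function $\sigma_i$ changes along one of the $2^r$ edges of the subcube in direction $i'$. Hence
$$\E B_{I,j}\le2^r\sum_{i,i'\in T,\ i\ne i'}\PP(\partial_{i'}\sigma_i\ne0).$$
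A random $T$ contains a given pair of indices with probability $r(r+1)/(n(n-1))$. So the second sum is at most $r+2^rr(r+1)\max_i\AS(\sigma_i)$, and we apply \eqref{eq:sigma}.
\end{proof}

Suppose that $B_{I,j}(x)=0$. Then $\sigma_T$ has the same value at $x$, $x^j$ and $x[T]$. So $\partial_jF^{I,\beta}(x)$ equals $\partial_jf(x)$ for $\beta=\sigma_I(x)$ and vanishes for all other $\beta$. For $\beta=\sigma_I(x)$ we also have $u_j^{I,\beta}(x)=\sigma_j(x)$ unless $M_{I,j}(x)=1$. Whatever the value of $B_{I,j}$, we have $\sum_\beta|\partial_jF^{I,\beta}|\le2$. Together with \eqref{eq:monotone}, these observations give the pointwise inequalities
\begin{align*}
|\partial_jf|&\le\sum_\beta u_j^{I,\beta}\partial_jF^{I,\beta}+2M_{I,j}|\partial_jf|+3B_{I,j},\\
\sum_\beta w_j^{I,\beta}|\partial_jF^{I,\beta}|&\le\Big(\max_\beta w_j^{I,\beta}\Big)|\partial_jf|+4B_{I,j}.
\end{align*}
Sum over $j$ and average over $x$ and $I$. By the two claims,
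$$\AS(f)\le O(\Gamma(n))+4\sum_j\E[w_j|\partial_jf|],\qquad w_j:=\tfrac14\E_I\Big[2M_{I,j}+\max_\beta w_j^{I,\beta}\Big].$$
Here $w$ is a $[0,1]$-valued function on edges, and at every point
$$\sum_jw_j\le\frac n4\Big(\frac{2D}{r+1}+2^r\eta\Big)\le\frac n{2\cdot10^4}\le b:=\lfloor n/10^4\rfloor.$$
Lemmas~\ref{lem:sparse} and~\ref{lem:peres} now give $\sum_j\E[w_j|\partial_jf|]\le9b\NS_{1/b}(f)\le9A(b)$. This proves \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The bound on $\AS(f)$ is Proposition~\ref{prop:type} with $l=0$. The bound on $\NS_t(f)$ follows from Lemma~\ref{lem:peres} with $m=\lfloor1/t\rfloor$, since $\NS_t(f)\le\NS_{1/m}(f)$.
\end{proof}

\section{Inserting progressions into a random walk}\label{sec:insert}
For the rest of the paper, $G$ is a definable group of dimension $k$. We fix a collection $\mathcal S$ of subsets of $G$ with no long progressions, contained in a definable family and closed under $S\mapsto aSb$ for $a,b\in G$. Constants may depend on $G$ and $\mathcal S$. The hypotheses on $S$ in Theorems~\ref{thm:B} and~\ref{thm:C} are preserved by such translations, so the closure assumption costs nothing. In this section the o-minimal structure is arbitrary.

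\begin{defn}
A \emph{two-point walk} is a product $X=g_1\cdots g_n$ with $g_j=h_j^{x_j}b_j$, where $b_j\in G$ and $h_j\in G\setminus\{\id_G\}$ are fixed and $x\in\{0,1\}^n$ is uniformly random. It is \emph{$(\gamma,\theta)$-good} if its law dominates a measure $\nu$ of total mass at least $\gamma$ with $\nu(S)\le\theta$ for all $S\in\mathcal S$.
\end{defn}

It is enough to control a constant fraction of the law of each walk.

\begin{lem}\label{lem:amplify}
Let $\mathcal W$ be a class of two-point walks which is closed under passing to an interval of steps. Let $0<\gamma\le1/2$, and let $\theta$ be a function with $\theta(1)\ge1$ and $\sqrt n\,\theta(n)$ non-decreasing. Suppose that every walk in $\mathcal W$ with $n\ge n_0$ steps is $(\gamma,\theta(n))$-good. Then $\PP(X\in S)=O_{\gamma,n_0}(\theta(n))$ for all $n$-step walks $X$ in $\mathcal W$ and all $S\in\mathcal S$.
\end{lem}
\begin{proof}
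Let $\Pi(n)$ be the supremum of these probabilities. For large $n$, the integer $m=\lfloor\gamma n\rfloor$ is at least $\max(n_0,\gamma n/2)$. Write $X=YZ$, where $Y$ is the product of the first $m$ steps, and split the law of $Y$ into $\nu$ and a remainder. The part $\nu$ contributes $\E\nu(SZ^{-1})\le\theta(m)$ to $\PP(X\in S)$, and the remainder contributes at most $(1-\gamma)\Pi(n-m)$. We have $\theta(m)\le\sqrt{2/\gamma}\,\theta(n)$ and $\theta(n-m)\le\theta(n)/\sqrt{1-\gamma}$. Hence
$$\frac{\Pi(n)}{\theta(n)}\le\sqrt{2/\gamma}+\sqrt{1-\gamma}\,\frac{\Pi(n-m)}{\theta(n-m)}.$$
For small $n$ we use $\Pi(n)/\theta(n)\le\sqrt n$, and the lemma follows by induction.
\end{proof}

For a two-point walk, define the random elements
$$c_j:=(g_1\cdots g_{j-1})\,h_j\,(g_1\cdots g_{j-1})^{-1}.$$
If $j_1<\cdots<j_K$ and we insert $h_{j_i}^{t_i}$ immediately before $g_{j_i}$ for each $i$, then the product $X$ becomes $c_{j_1}^{t_1}\cdots c_{j_K}^{t_K}X$. The next proposition shows that this usually has little effect on its law. The idea that slow entropy growth forces approximate invariance is well known for random walks, see \cite{EK,BDKY}. We use a truncated entropy, because a small part of the law may be very spread out.

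\begin{prop}\label{prop:insert}
For each $K\ge1$ there are $\gamma,\epsilon>0$ such that the following holds for large $n$, with $T=\lfloor\epsilon\sqrt{n/\log n}\rfloor$. Every $n$-step two-point walk $X$ has at least one of the following properties.
\begin{itemize}
\item[a)] It is $(\gamma,O_K(1/n))$-good.
\item[b)] There are sets $J_1,\ldots,J_K\subset[n]$, lying in successive disjoint intervals and each of size at least $n/(4(K+k))$, with the following property. For all $j_i\in J_i$ and all integers $0\le t_i<T$, the laws of $X$ and $c_{j_1}^{t_1}\cdots c_{j_K}^{t_K}X$ are at total variation distance at most $1/8$.
\end{itemize}
\end{prop}
\begin{proof}
Put $\delta=1/(16K)$ and $\lambda=n^{-2^k}$. Split $[n]$ into $K+k$ intervals of length at least $n/(2(K+k))$, and let $X_I$ be the product of the steps in the interval $I$. Call a value of $X_I$ \emph{light} if it has probability at most $\lambda$. Call $I$ \emph{diffuse} if $X_I$ is light with probability at least $\delta$.

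Suppose that $k+1$ of the intervals are diffuse. With probability at least $\gamma:=\delta^{k+1}$ their products are all light. Conditional on this event, $X$ is a product of $k+1$ independent factors, each containing one of these intervals, and so each taking any given value with probability at most $\lambda/\delta$. By Fact~\ref{fact:spink}, the conditional probability of $X\in S$ is $O_K(1/n)$. Thus a) holds.

Otherwise at least $K$ of the intervals are not diffuse. Let $I$ be one of them, with last index $e$. For finitely supported probability measures on $G$, define
$$\mathcal H(\pi)=\sum_g\Theta(\pi(g)),\qquad\Delta(\pi,\pi')=\big\|\sqrt{\pi+\lambda}-\sqrt{\pi'+\lambda}\big\|_{\ell^2(G)},$$
where $\Theta(a)=(a+\lambda)\ln(1+a/\lambda)$. Both are invariant under left translation, and $\Delta$ is a metric. We have $0\le\mathcal H(\pi)\le1+\ln(1+1/\lambda)=O(\log n)$. Since $\Theta''(a)=1/(a+\lambda)$,
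$$\frac{\Theta(a)+\Theta(a')}2-\Theta\Big(\frac{a+a'}2\Big)\ge\frac{(a-a')^2}{8(\max(a,a')+\lambda)}\ge\frac18\big(\sqrt{a+\lambda}-\sqrt{a'+\lambda}\big)^2.$$
For $j\in I$, let $\pi_j$ be the law of $g_j\cdots g_e$ and let $\pi_j'$ be the law of $b_jg_{j+1}\cdots g_e$. Let $\pi_{e+1}$ be the point mass at $\id_G$. Then $\pi_j=\frac12(\pi_j'+h_j\pi_j')$, and both measures in this average are translates of $\pi_{j+1}$. Hence
$$\Delta(\pi_j',h_j\pi_j')^2\le8\big(\mathcal H(\pi_{j+1})-\mathcal H(\pi_j)\big).$$
The right side telescopes. So at least half of the $j\in I$ satisfy $\Delta(\pi_j',h_j\pi_j')=O_K(\sqrt{(\log n)/n})$. If $\epsilon$ is small, the triangle inequality gives $\Delta(\pi_j',h_j^t\pi_j')\le\delta/3$ for these $j$ and all $0\le t<T$.

Since $I$ is not diffuse, $X_I$ lies with probability at least $1-\delta$ in a set of size at most $1/\lambda$. Now $X_I$ is a product of two independent factors, the right-hand one having law $\pi_j'$. So some left translate $E$ of that set has $\pi_j'(E)\ge1-\delta$. By the Cauchy--Schwarz inequality,
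$$\sum_{g\in E}|\pi_j'(g)-(h_j^t\pi_j')(g)|\le\Delta(\pi_j',h_j^t\pi_j')\cdot2\sqrt{1+\lambda|E|}\le\delta.$$
Thus $\pi_j'$ and $h_j^t\pi_j'$ are at total variation distance at most $2\delta$. As $h_j^t$ commutes with $h_j^{x_j}$, inserting $h_j^t$ before $g_j$ changes the law of $X_I$ by at most $2\delta$. Doing this in $K$ intervals changes the law of $X$ by at most $2K\delta=1/8$, which gives b).
\end{proof}

\section{Counting lattice points}\label{sec:lattice}
We return to expansions of the real field. Recall Jarn\'{\i}k's theorem \cite{Jar} that the graph of a strictly convex or strictly concave function has $O(T^{2/3})$ integer points in a square of side $T$.

\begin{lem}\label{lem:lattice}
Let $Z$ be a member of a definable family of subsets of $\RR^K$, where $K\ge2$. If $Z$ contains no non-empty relatively open subset of an affine hyperplane, then
$$|Z\cap\{0,\ldots,T-1\}^K|=O(T^{K-4/3}),$$
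with a constant depending only on the family.
\end{lem}
\begin{proof}
A cell of dimension $e$ contains at most $T^e$ of these points. By Fact~\ref{fact:cells}, we may therefore discard sets of dimension at most $K-2$ which range over a definable family. As $Z$ has no interior, we may assume that it is the graph of a $C^2$ function $F$ on an open subset of $\RR^{K-1}$.

The set where the Hessian of $F$ vanishes has no interior, by the hypothesis on $Z$. So it has dimension at most $K-2$, and we discard the part of $Z$ above it. At every other point the second derivative $\partial_v^2F$ is non-zero for some $v$ which is a standard basis vector or a sum of two distinct ones. Fix such a $v$. The grid $\{0,\ldots,T-1\}^{K-1}$ is covered by $O(T^{K-2})$ lines in direction $v$. By Fact~\ref{fact:cells}~a), each line meets $\{\partial_v^2F\ne0\}$ in boundedly many intervals. On each interval $F$ is strictly convex or strictly concave, so it contributes $O(T^{2/3})$ points.
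\end{proof}

\begin{prop}\label{prop:count}
Suppose that $G$ is torsion-free and that its exponential map is definable. Let $K=2k+2$, and let $a_1,\ldots,a_K\ne\id_G$ be such that no two consecutive ones lie in the same one-parameter subgroup. If $t$ is uniform on $\{0,\ldots,T-1\}^K$, then for all $S\in\mathcal S$,
$$\PP(a_1^{t_1}\cdots a_K^{t_K}\in S)=O(T^{-4/3}),$$
with a constant independent of the $a_i$.
\end{prop}
\begin{proof}
The sets $Z=\{t\in\RR^K:a_1^{t_1}\cdots a_K^{t_K}\in S\}$ lie in a definable family, so it is enough to check the hypothesis of Lemma~\ref{lem:lattice}. Suppose that $Z$ contains a neighborhood of a point $t$ in some hyperplane. For $1\le i\le k+1$, choose a non-zero vector parallel to the hyperplane and supported on coordinates $2i-1$ and $2i$, with entries $\alpha_i$ and $\beta_i$ there. Put
$$\omega_i(y)=a_{2i-1}^{\,t_{2i-1}+\alpha_iy}\,a_{2i}^{\,t_{2i}+\beta_iy}.$$
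Then $\omega_1(y_1)\cdots\omega_{k+1}(y_{k+1})\in S$ whenever all the $|y_i|$ are small.

If $\omega_i(y)=\omega_i(y')$, then $a_{2i-1}^{\alpha_i(y-y')}=a_{2i}^{\beta_i(y'-y)}$. This element lies in two distinct one-parameter subgroups, so it is the identity, and therefore $y=y'$. Thus each $\omega_i$ is injective, and $S$ contains a product of $k+1$ infinite sets. This contradicts Fact~\ref{fact:spink}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:B} and Theorem~\ref{thm:C}}\label{sec:proofBC}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Fact~\ref{fact:exp}, we may enlarge the structure so that the exponential map of $G$ is definable. For $S\in\mathcal S$ and $a\ne\id_G$, the set $\{t\in\RR:a^th\in S\}$ contains no interval, since $S$ has no long progressions. By Fact~\ref{fact:cells}~a), there is a constant $r$ such that each $S\in\mathcal S$ meets each coset of a one-parameter subgroup in at most $r$ points.

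We first show that every two-point walk $X$ with $n$ steps, for large $n$, is $(\Omega(1),O(n^{-1/2}))$-good. Put $K=2k+2$ and $\kappa=1/(8K(K+k))$. For a one-parameter subgroup $H$, let $J_H(x)=\{j:c_j\in H\}$. Let $\mathcal E$ be the event that $|J_H|\ge\kappa n$ for some $H$.

Suppose that $\PP(\mathcal E)\ge1/2$. Changing $x_j$ leaves $c_i$ unchanged for $i\le j$, and conjugates it by $c_j^{\pm1}$ for $i>j$. If $j\in J_H(x)$, this does not change $J_H$. So for each $H$ the cube $\{0,1\}^n$ is partitioned into subcubes, on each of which $J_H$ is constant and equal to the set of free coordinates. On such a subcube,
$$X=\Big(\prod_{j\in J_H}c_j^{x_j}\Big)X_0,$$
where the $c_j\in H\setminus\{\id_G\}$ and $X_0$ are evaluated with the free coordinates set to $0$. Since $H\cong(\RR,+)$, Erd\H{o}s's theorem \cite{Erd} shows that each value of $X$ has conditional probability at most $|J_H|^{-1/2}$. Hence
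$$\PP(\mathcal E\text{ and }X\in S)\le\frac r{\sqrt{\kappa n}}\sum_H\PP(|J_H|\ge\kappa n)\le\frac r{\kappa\sqrt{\kappa n}},$$
where we used that the sets $J_H(x)$ are disjoint for each $x$. So $X$ is $(1/2,O(n^{-1/2}))$-good.

Suppose instead that $\PP(\mathcal E)<1/2$, and apply Proposition~\ref{prop:insert}. In case a) we are done, so assume b). Choose $j_i\in J_i$ uniformly and independently. For fixed $x\notin\mathcal E$, the elements $c_{j_i}$ and $c_{j_{i+1}}$ lie in the same one-parameter subgroup with probability at most $\kappa n/|J_{i+1}|\le1/(2K)$. By averaging, we can fix $j_1,\ldots,j_K$ so that the event $\mathcal E'$, that this happens for no $i$, has probability at least $1/4$.

Let $t$ be uniform on $\{0,\ldots,T-1\}^K$ and independent of $x$, and put $X'=c_{j_1}^{t_1}\cdots c_{j_K}^{t_K}X$. Let $\mu$ and $\mu'$ be the laws of $X$ and $X'$, and let $\nu'(U)=\PP(\mathcal E'\text{ and }X'\in U)$. Conditioning on $x$ and applying Proposition~\ref{prop:count} to $SX^{-1}$ gives
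$$\nu'(S)=O(T^{-4/3})=O\big(((\log n)/n)^{2/3}\big)=O(n^{-1/2}).$$
Put $\nu=\min(\nu',\mu)$. Then $\nu'-\nu\le\max(\mu'-\mu,0)$, which has mass at most $1/8$ by b). So $\nu$ has mass at least $1/8$, and $X$ is $(1/8,O(n^{-1/2}))$-good.

Lemma~\ref{lem:amplify} now gives $\PP(X\in S)=O(n^{-1/2})$ for all two-point walks and all $S\in\mathcal S$.

Finally, let $g_1,\ldots,g_n$ be arbitrary independent random elements, and let $\Sigma$ be the sum in the statement of the theorem. Generate each $g_i$ by drawing two independent samples and selecting one at random. Let $N$ be the number of $i$ whose two samples differ. This is a sum of independent indicators with $\E N\ge\Sigma$. Given the samples, $g_1\cdots g_n$ is a translate of a two-point walk with $N$ steps. So $\PP(g_1\cdots g_n\in S)=O(\E(N+1)^{-1/2})$. This is $O(\Sigma^{-1/2})$ by Jensen's inequality, because
$$\E\frac1{N+1}=\int_0^1\E z^N\,dz\le\int_0^1e^{-\Sigma(1-z)}\,dz\le\frac1\Sigma.$$
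\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume $s\ge3$. Let $\mathcal S$ consist of the two-sided translates of $S$, and let $r$ bound their intersections with cosets of cyclic subgroups. The walk in the theorem is a two-point walk with $h_j=g_j^2$ and $b_j=g_j^{-1}$. It belongs to the class $\mathcal W$ of two-point walks in which every $h_j$ has order at least $s/2$.

Apply Proposition~\ref{prop:insert} with $K=1$ to an $n$-step walk $X$ in $\mathcal W$, with law $\mu$. In case b), fix $j\in J_1$ and let $\mu'$ be the law of $c_j^tX$, where $t$ is uniform on $\{0,\ldots,T-1\}$. Given $x$, at most $r$ points of $\langle c_j\rangle X$ lie in any member of $\mathcal S$. Each of them is reached by at most $2T/s+1$ values of $t$. So the measure $\min(\mu,\mu')$ shows that $X$ is $(7/8,r(2/s+1/T))$-good.

In both cases, for large $n$ the walk is $(\Omega(1),\theta(n))$-good with $\theta(n)=C(s^{-1}+\sqrt{(\log2n)/n})$, where $C\ge1$ does not depend on $s$. Lemma~\ref{lem:amplify} completes the proof.
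\end{proof}

\end{document}
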